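\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[flushleft]{paralist}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\TO}{T\Omega}
\newcommand{\calU}{\mathcal U}
\newcommand{\calO}{\mathcal O}
\newcommand{\frq}{\mathfrak q}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sseq}{\subseteq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}

\title{The reduction of the Stark and equivariant Tamagawa number conjectures to unramified extensions}
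\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $L/K$ be a finite Galois extension of number fields. We show how to remove ramification, tame or wild, from the conjectures on the leading terms of its Artin $L$-functions at $s=0$. Suppose that $K$ is totally real and $L/K$ is abelian. Then Stark's conjecture, the strong Stark conjecture and the odd part of the equivariant Tamagawa number conjecture for $L/K$ follow from the same conjectures for narrow Hilbert class fields. Behind this lies an unconditional formula involving the Tamagawa numbers of three unramified extensions. For arbitrary $L/K$ we obtain the reduction up to torsion, and we prove that relations between characters cannot give an exact reduction in general.
\end{abstract}

\tableofcontents

\begin{section}{Introduction}

Let $L/K$ be a finite Galois extension of number fields with group $G$. Burns and Flach \cite{BF1,BF2} attach to the motive $h^0(\mathrm{Spec}\,L)$ an element
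\[
\TO(L/K)\in K_0(\Z[G],\R[G]),
\]
which compares the leading terms at $s=0$ of the Artin $L$-functions of $L/K$ with the units and the class group of $L$. The equivariant Tamagawa number conjecture (ETNC) predicts that $\TO(L/K)=0$. It implies Stark's conjecture \cite{Tate}, Chinburg's strong Stark conjecture \cite{Chinburg} and, for abelian $G$, the Rubin--Stark conjecture \cite{Burns}.

The ETNC is known when $L$ is abelian over $\Q$ \cite{BG,Flach} and for large classes of abelian extensions of imaginary quadratic fields \cite{Bley,BH}. Its minus part is known for all abelian CM extensions of totally real fields \cite{BBDS,DKS}. For the other characters of a general totally real field even Stark's conjecture is open. See \cite{JN} for conditional results, and \cite{Zhang} for the recent progress in rank one over real quadratic and complex cubic fields which began with work of Radchenko and Wheeler.

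Wild ramification is a recurring obstacle in this subject. Many results on the minus part carry a tameness condition, see \cite{AK,Nickel}. For the local $\varepsilon$-constant conjecture, which governs the compatibility of the ETNC with the functional equation, Breuning \cite{Breuning}, Izychev and Venjakob \cite{IV} and Bley and Cobbe \cite{BC} advance from tame extensions to certain weakly ramified ones by increasingly difficult computations. Here we ask how much of the difficulty of the global conjecture is due to ramification. We show that very little of it is.

We call an extension \emph{unramified} if it is unramified at all finite places, and write $H_F$ for the narrow Hilbert class field of a number field $F$. A \emph{class group character} is a linear character of $\Gal(H_F/F)$ for some $F$. For a prime $p$ we consider the following special case of the ETNC.

\bigskip
\noindent{\bf Hypothesis (H$_p$):} The $p$-part of the ETNC holds for $H_F/F$ for every number field $F$.
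\bigskip

\begin{thm}\label{intro real}
Let $K$ be totally real and let $L/K$ be a finite abelian extension, with arbitrary ramification and arbitrary signature.
\begin{enumerate}[(a)]
\item If Stark's conjecture (resp.\ the strong Stark conjecture) holds for all class group characters, then it holds for all characters of $\Gal(L/K)$.
\item If $p$ is odd, then (H$_p$) implies the $p$-part of the ETNC for $L/K$.
\item If $L$ is totally real and all inertia groups of $L/K$ have cyclic Sylow $2$-subgroups, then (b) is also true for $p=2$.
\end{enumerate}
\end{thm}

The condition on inertia in (c) holds, for example, if $[L:K]$ is odd or if $L/K$ is at most tamely ramified above $2$.

For a finite extension $F/K$ we regard $\Gal(LF/F)$ as a subgroup of $G$, and we let $t(F)\in K_0(\Z[G],\R[G])$ be the element induced from $\TO(LF/F)$. Part (c) comes from the following unconditional formula.

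\begin{thm}\label{intro formula}
Let $L/K$ be an abelian extension of totally real fields whose inertia groups have cyclic Sylow $2$-subgroups. Then there are finite extensions $F_1$, $F_2$ and $M$ of $K$ such that $LF_1/F_1$, $LF_2/F_2$ and $LM/M$ are unramified and
\[
\TO(L/K)=t(F_1)+t(F_2)-t(M).
\]
\end{thm}

\begin{remarks}\label{intro rem 1}
\begin{enumerate}[(a)]
\item The field $M$ is a generalized dihedral extension of $K$. The same construction shows that for every linear character $\chi$ of a totally real field $K$ there is a quadratic character $\eta$ such that $\chi\eta$ is totally odd and
\[
L_K(s,\chi)=L_K(s,\chi\eta)\,\frac{L_{F_1}(s,\chi)\,L_{F_2}(s,\chi)}{L_M(s,\chi)},
\]
where $\chi$ restricts to a class group character of each of $F_1$, $F_2$ and $M$. For a cubic Dirichlet character of conductor $7$ one can take $F_1=F_2=\Q(\sqrt[3]{7})$ and $M=F_1(\sqrt{-3})$.
\item As in this example, the auxiliary fields have complex places in general. So we do need the hypotheses of Theorem \ref{intro real} for fields which are not totally real.
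\end{enumerate}
\end{remarks}

For non-abelian extensions we obtain a similar formula after multiplication by a power of $2$.

\begin{thm}\label{intro twist}
Let $L/K$ be any finite Galois extension of number fields. Let $E/K$ be a quadratic extension in which all finite places that ramify in $L$ split. Then for some $a\ge 0$ the element
\[
2^a\bigl(2\,\TO(L/K)-t(E)\bigr)
\]
is a $\Z$-linear combination of elements $t(F)$ with $LF/F$ unramified.
\end{thm}

If $L$ is totally real and $E$ is a CM field, then $t(E)-\TO(L/K)$ is the minus part of $\TO(LE/K)$. The ETNC for unramified extensions thus forces the plus and minus parts of $\TO(LE/K)$ to agree up to an element of $2$-power order.

Our last theorem concerns all Artin characters of all number fields. Let $R_\Q$ be the ring of virtual Artin characters of $G_\Q$. Let $\calU\sseq R_\Q$ be the subgroup generated by the inductions of class group characters. Let $\calO\sseq R_\Q$ be the subgroup generated by the inductions of totally odd linear characters of totally real fields.

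\begin{thm}\label{intro general}
Let $L/K$ be any finite Galois extension of number fields with group $G$. There is a divisor $N$ of a power of $|G|$ such that (a) and (b) hold for all characters $\chi$ of $G$.
\begin{enumerate}[(a)]
\item We have $N\cdot\Ind_{K/\Q}(\chi)\in\calU+\calO$.
\item If Stark's conjecture (resp.\ the strong Stark conjecture) holds for all class group characters, then it holds for $N\chi$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(c)] The element $\TO$ has finite order for all Galois extensions of number fields if and only if it has finite order for all unramified cyclic extensions.
\end{enumerate}
\end{thm}

\begin{remarks}\label{intro rem 2}
\begin{enumerate}[(a)]
\item Under the hypothesis of (b), the quotient of the leading term of any Artin $L$-function by its Stark regulator is algebraic and is Galois equivariant up to roots of unity. In the strong form it generates exactly the predicted ideal.
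\item The factor $N$ cannot be omitted from (a). For each prime $p\ge5$ there is a linear character of order $p$ for which $p$ must divide $N$, see Proposition \ref{obstruction}.
\item These results are reductions. We do not prove the conjectures for unramified extensions, and we claim no new unconditional case of them. The method says nothing about the local conjecture of \cite{BC}, because our twists are locally trivial at the ramified places.
\end{enumerate}
\end{remarks}

The individual tools are classical. The dihedral relation of Section \ref{sec dihedral} is one of the standard Brauer relations, see \cite{BD}. Killing ramification by an auxiliary extension is the idea of Abhyankar's lemma. Realizing given local data over a more convenient global field is familiar from the theory of local constants, see \cite{Deligne,Breuning}. We also use Solomon's induction theorem \cite{Solomon}. The only deep input is the theorem of Dasgupta, Kakde and Silliman \cite{DKS} on the minus part.

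{\bf Notations: }All number fields lie in $\overline\Q\sseq\C$, and $G_K$ is the absolute Galois group of $K$. Characters of $G_K$ factor through finite quotients, and $R_K$ is the ring of virtual characters. For an open subgroup $H=G_F$ of $G_K$ we write $\Ind_{F/K}$ for induction and set $\pi_F=\pi_H:=\Ind_{F/K}(1)$. A linear character of a totally real field is \emph{totally odd} (resp.\ \emph{totally even}) if it takes the value $-1$ (resp.\ $1$) on every complex conjugation. A \emph{$p$-element} of a profinite group is an element which generates a pro-$p$ subgroup.

\begin{subsection}{Plan of the manuscript}
In Section \ref{sec twist} we twist $\TO(L/K)$ by virtual permutation characters and record the known cases that we need. In Section \ref{sec dihedral} we construct the dihedral extensions. Section \ref{sec local global} replaces this explicit construction by a compactness argument which applies to every Galois extension. In Section \ref{sec obstruction} we show that the factor $N$ is necessary. The theorems are deduced in Section \ref{sec proofs}.
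\end{subsection}
\end{section}

\begin{section}{Twisted Tamagawa numbers}\label{sec twist}

\begin{subsection}{Functoriality}
For a prime $p$ and a field embedding $j\colon\C\to\C_p$ there is a natural map
\[
j_*\colon K_0(\Z[G],\R[G])\lra K_0(\Z_p[G],\C_p[G])\cong\frac{\Hom(R_G,\C_p^\times)}{\Det(\Z_p[G]^\times)}.
\]
Here $R_G$ is the ring of virtual characters of $G$, which we regard as $\C_p$-valued by means of $j$. An element vanishes if and only if it is killed by $j_*$ for all $p$ and $j$, see \cite[Lemma~2.1]{BB2}. By the \emph{$p$-part of the ETNC} we mean the statement that $j_*\TO(L/K)=0$ for all $j\colon\C\to\C_p$.

In this description restriction, induction and passage to a quotient group are dual to induction, restriction and inflation of characters, respectively. For a subgroup $H$ of $G$, restriction sends $\TO(L/K)$ to $\TO(L/L^H)$. If $H$ is normal, the quotient map sends it to $\TO(L^H/K)$. For these two facts see \cite[Sec.~4]{BF1} or \cite[Sec.~4]{BB1}. In particular,
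\begin{equation}\label{H implies}
\text{(H$_p$) implies } j_*t(F)=0 \text{ whenever } LF/F \text{ is abelian and unramified.}
\end{equation}

\begin{lemma}\label{def t}
Let $\pi=\sum_i a_i\pi_{F_i}\in R_K$ with $a_i\in\Z$. Then
\[
t(\pi):=\sum_i a_i\,t(F_i)
\]
depends only on $\pi$. More precisely, let $\tilde L/K$ be a finite Galois extension containing $L$ and all $F_i$, and let $f$ represent $j_*\TO(\tilde L/K)$. Then $j_*t(\pi)$ is represented by $\chi\mapsto f(\pi\chi)$.
\end{lemma}

\begin{proof}
By functoriality, $j_*t(F_i)$ is represented by
\[
\chi\mapsto f\bigl(\Ind_{F_i/K}(\chi|_{G_{F_i}})\bigr)=f(\pi_{F_i}\chi).
\]
This gives the second assertion. The first follows because the maps $j_*$ are jointly injective.
\end{proof}

We have $t(1)=\TO(L/K)$. If $\eta$ is the character of a quadratic extension $E/K$, then $\eta=\pi_E-1$, so that $t(\eta)=t(E)-\TO(L/K)$.
\end{subsection}

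\begin{subsection}{The totally odd case}
Let $K$ be totally real and let $L'/K$ be an abelian CM extension with group $G'$ and complex conjugation $c$. By \cite[Thm.~1 and Sec.~1.1]{DKS} the ETNC for $L'/K$ holds over the order $\Z[G']/(1+c)$, with no prime inverted. We use this in the following form.

\begin{thm}[Dasgupta, Kakde, Silliman]\label{DKS thm}
Let $p$ be any prime and let $f$ represent $j_*\TO(L'/K)$. There is a unit $u$ of $\Z_p[G']/(1+c)$ such that $f(\psi)=\psi(u)$ for all odd linear characters $\psi$ of $G'$.
\end{thm}

\begin{lemma}\label{odd vanishing}
Let $K$ be totally real, let $L/K$ be abelian and let $\eta$ be a quadratic character of $G_K$. Let $e\ne0$ be an idempotent of $\Z_p[G]$ such that $\chi\eta$ is totally odd for all linear characters $\chi$ of $G$ with $\chi(e)=1$. Then the $e$-component of $j_*t(\eta)$ vanishes.
\end{lemma}

\begin{proof}
The characters $\chi\eta$ with $\chi(e)=1$ cut out an abelian CM extension $L'/K$. The homomorphism
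\[
G_K\lra (e\Z_p[G])^\times,\qquad g\mapsto\eta(g)\,e\,g|_L,
\]
factors through $G'$ and sends $c$ to $-e$. So it extends to a ring homomorphism $\iota\colon\Z_p[G']/(1+c)\to e\Z_p[G]$ with $\chi\circ\iota=\chi\eta$. By Lemma \ref{def t} and Theorem \ref{DKS thm}, the $e$-component of $j_*t(\eta)$ is represented by $\chi\mapsto\chi(\iota(u))$, and $\iota(u)$ is a unit of $e\Z_p[G]$.
\end{proof}

For a virtual character $\chi$ let $A(\chi)$ be the quotient of the Stark regulator by the leading term of the $L$-function at $s=0$, as in \cite[Ch.~I]{Tate}. Stark's conjecture for $\chi$ states that $A(\chi^\sigma)=A(\chi)^\sigma$ for all $\sigma\in\Aut(\C)$. The strong Stark conjecture \cite{Chinburg} in addition prescribes the fractional ideal generated by $A(\chi)$. We need only the following properties, which hold for each of the two conjectures.
\begin{enumerate}
\item[(S1)] The virtual characters which satisfy the conjecture form a subgroup of $R_K$. For $F\supseteq K$, an element $\chi\in R_F$ satisfies it if and only if $\Ind_{F/K}(\chi)$ does. See \cite[Ch.~I and II]{Tate}.
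\item[(S2)] The conjecture holds for totally odd linear characters of totally real fields. Stark's conjecture is here a theorem of Siegel, see \cite[Ch.~III]{Tate}. For the strong form see \cite[Thm.~1]{Nickel} and, at the prime $2$, \cite[Sec.~1.2]{DKS}.
\end{enumerate}
\end{subsection}
\end{section}

\begin{section}{Removing ramification by a dihedral extension}\label{sec dihedral}

We will repeatedly use the following form of the Grunwald--Wang theorem \cite[Ch.~X, Thm.~5]{AT}.

\begin{lemma}\label{GW}
Let $F$ be a number field. For finitely many places $v$ of $F$ let $\chi_v$ be a linear character of finite order of $G_{F_v}$. Then there is a linear character of finite order of $G_F$ with these local components. We can arrange that every prime dividing its order divides the order of some $\chi_v$.
\end{lemma}

The last sentence follows by discarding the other primary components of the global character.

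\begin{lemma}\label{Brauer relation}
Let $A$ be a finite abelian group whose Sylow $2$-subgroup is cyclic, with generator $\tau$. Let $\Delta=A\rtimes\langle s\rangle$, where $s$ has order $2$ and acts by inversion, and let $\eta$ be the non-trivial character of $\Delta/A$. Then
\[
1-\eta=\Ind_{\langle s\rangle}^\Delta(1)+\Ind_{\langle \tau s\rangle}^\Delta(1)-\Ind_{\{1\}}^\Delta(1).
\]
\end{lemma}

\begin{proof}
Both sides vanish on $A$. If $|A|$ is odd, the elements outside $A$ form one conjugacy class with centralizers of order $2$. Each of the first two summands takes the value $1$ on it. If $|A|$ is even, they form two classes, represented by $s$ and $\tau s$, with centralizers of order $4$. Each of the first two summands takes the value $2$ on its own class and $0$ on the other. In both cases the right hand side equals $2$ outside $A$.
\end{proof}

The point of this relation is that the three subgroups on the right meet $A$ trivially, while the trivial character occurs on the left with coefficient $1$.

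\begin{prop}\label{dihedral}
Let $L/K$ be an abelian extension of number fields whose inertia groups have cyclic Sylow $2$-subgroups, and let $S$ be the set of finite places which ramify in $L$. Let $E/K$ be a quadratic extension in which all places of $S$ split, with character $\eta$. Then there are finite extensions $F_1$, $F_2$ and $M$ of $K$ such that $LF_1/F_1$, $LF_2/F_2$ and $LM/M$ are unramified and
\begin{equation}\label{dihedral eq}
1-\eta=\pi_{F_1}+\pi_{F_2}-\pi_M .
\end{equation}
\end{prop}

\begin{proof}
For $v\in S$ let $I_v\sseq G_v\sseq G$ be the inertia and decomposition groups. Choose linear characters $\chi_{v,1},\dots,\chi_{v,m}$ of $G_v$ whose common kernel meets $I_v$ trivially, with $m$ independent of $v$. By our assumption we can take $\chi_{v,1}$ of $2$-power order and all the others of odd order.

Let $w$ and $\bar w$ be the two places of $E$ above $v$. By Lemma \ref{GW} there are linear characters $\theta_1,\dots,\theta_m$ of $G_E$ such that, for all $v\in S$, the component of $\theta_i$ is $\chi_{v,i}$ at $w$ and trivial at $\bar w$. We take $\theta_i$ of odd order for $i>1$. For $s\in G_K\setminus G_E$ we set
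\[
\alpha_i(g):=\theta_i(g)\,\theta_i(sgs^{-1})^{-1},\qquad g\in G_E .
\]
This does not depend on $s$. We have $\alpha_i(sgs^{-1})=\alpha_i(g)^{-1}$ and $\alpha_i(s^2)=1$.

Let $M/E$ be the abelian extension cut out by $\alpha_1,\dots,\alpha_m$, and let $A$ be its group. The two identities show that $M/K$ is Galois with group $A\rtimes\langle s\rangle$, where $s$ has order $2$ and acts by inversion. The Sylow $2$-subgroup of $A$ is cyclic because $\alpha_1$ is faithful on it. Let $F_1$ and $F_2$ be the subfields of $M$ fixed by $s$ and $\tau s$. Then (\ref{dihedral eq}) is Lemma \ref{Brauer relation}.

Let $F$ be one of $F_1$, $F_2$ and $M$, so that $G_F\cap G_E=G_M$. The extension $LF/F$ can ramify only above $S$. Let $g\in G_F$ lie in an inertia group above $v\in S$. Since $v$ splits in $E$, we have $g\in G_E$, and hence $g\in G_M$. On a decomposition group above $w$ (resp.\ $\bar w$) the character $\alpha_i$ agrees with $\chi_{v,i}$ (resp.\ $\chi_{v,i}^{-1}$). Therefore all $\chi_{v,i}$ are trivial on $g|_L\in I_v$, and so $g|_L=1$.
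\end{proof}

\begin{remark}\label{choice of eta}
By weak approximation there is a non-square in $K$ which is a local square at all places of $S$ and has prescribed signs at the real places. So $E$ exists, and the values of $\eta$ on the complex conjugations can be chosen freely.
\end{remark}
\end{section}

\begin{section}{A local-global principle for virtual characters}\label{sec local global}

\begin{subsection}{Some preliminary results}
Let $p$ be a prime. We call a profinite group $H$ \emph{$p$-hyperelementary} if it has a closed normal procyclic subgroup $C$ of order prime to $p$ such that $H/C$ is pro-$p$. This property passes to closed subgroups, quotients and inverse limits. The next lemma is Solomon's theorem \cite{Solomon}, whose short proof we recall.

\begin{lemma}\label{Solomon lemma}
Let $\Gamma$ be a finite group. There is an integer $d$ prime to $p$ such that $d\cdot 1_\Gamma$ is a $\Z$-linear combination of characters $\Ind_H^\Gamma(1)$ with $H$ $p$-hyperelementary.
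\end{lemma}

\begin{proof}
For $g\in\Gamma$ let $C$ be generated by the prime-to-$p$ part of $g$, and let $N_\Gamma(C)$ be its normalizer. Let $H/C$ be a Sylow $p$-subgroup of $N_\Gamma(C)/C$, and set $\pi_g:=\Ind_H^\Gamma(1)$. The fixed set of $C$ on $\Gamma/H$ is $N_\Gamma(C)/H$. It has cardinality prime to $p$, and $g$ acts on it with $p$-power order. Hence $p\nmid\pi_g(g)$. Now expand the identity $\prod_{g}(\pi_g-\pi_g(g))=0$ and apply Mackey's formula to the products.
\end{proof}

\begin{lemma}\label{rigid}
Let $D\sseq G_K$ be the decomposition group of a finite place of $\overline\Q$. Let $H\sseq G_K$ be a closed $p$-hyperelementary subgroup which is not pro-$p$. If $H\cap D\ne1$, then $H\sseq D$.
\end{lemma}

\begin{proof}
By a theorem of F.~K.~Schmidt, the decomposition groups of two distinct places of $\overline\Q$ intersect trivially \cite[Cor.~12.1.3]{NSW}. So an element of $G_K$ which normalizes a non-trivial subgroup of $D$ lies in $D$. Also $D$ is torsion-free, since it has finite cohomological dimension.

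Let $1\ne z\in H\cap D$. Since $C\ne1$, it has a non-trivial Sylow $q$-subgroup $C_q$ for some prime $q\ne p$, and $C_q$ is normal in $H$. The action of $H$ on $C_q$ factors through the pro-$p$ group $H/C$. As $\Aut(C_q)$ has an open pro-$q$ subgroup, this action has finite image. Hence $C_q$ centralizes a non-trivial power of $z$, which gives $C_q\sseq D$. Since $H$ normalizes $C_q$, we conclude that $H\sseq D$.
\end{proof}

\begin{prop}\label{local global}
Let $S$ be a finite set of finite places of $K$, and let $\phi\in R_K$ vanish on all decomposition groups above $S$. Let $Z\sseq G_K\setminus\{1\}$ be a compact subset of the union of these decomposition groups. Let $p$ be a prime for which one of the following conditions holds:
\begin{enumerate}[(i)]
\item $Z$ contains no $p$-element;
\item $\phi$ vanishes on all $p$-elements.
\end{enumerate}
Then there are an integer $d$ prime to $p$, integers $a_i$ and open subgroups $H_i$ of $G_K$ with $H_i\cap Z=\emptyset$ such that
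\[
d\,\phi=\sum_i a_i\,\pi_{H_i}\,\phi .
\]
\end{prop}

\begin{proof}
Call a closed subgroup $H$ of $G_K$ \emph{bad} if $H\cap Z\ne\emptyset$ and $\phi|_H\ne0$. We first note that no $p$-hyperelementary subgroup $H$ is bad. If $H$ is pro-$p$, this follows from (i) or (ii). If it is not and meets $Z$, then Lemma \ref{rigid} puts it inside a decomposition group above $S$, where $\phi$ vanishes.

Choose open normal subgroups $N_1\supseteq N_2\supseteq\cdots$ of $G_K$ with trivial intersection, such that $\phi$ factors through $G_K/N_1$. Let $B_n$ be the finite set of bad subgroups $H\supseteq N_n$ for which $H/N_n$ is $p$-hyperelementary. The rule $H\mapsto HN_n$ maps $B_{n+1}$ to $B_n$.

Suppose that all $B_n$ are non-empty. Then there are $H^{(n)}\in B_n$ with $H^{(n+1)}N_n=H^{(n)}$ for all $n$. By compactness, their intersection $H$ satisfies $HN_n=H^{(n)}$ for all $n$ and meets $Z$. So $H$ is the inverse limit of the groups $H^{(n)}/N_n$ and is $p$-hyperelementary. Moreover $\phi|_H\ne0$, since $HN_1=H^{(1)}$. Thus $H$ is bad, a contradiction.

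Hence some $B_n$ is empty. Lemma \ref{Solomon lemma} for $G_K/N_n$ gives $d=\sum_i a_i\pi_{H_i}$, where $p\nmid d$ and no $H_i$ is bad. We multiply this by $\phi$. If $H_i$ meets $Z$, then $\phi|_{H_i}=0$, so that $\pi_{H_i}\phi=0$ and the term can be omitted.
\end{proof}
\end{subsection}

\begin{subsection}{Two applications}
The first application is a substitute for Proposition \ref{dihedral} when the inertia groups are arbitrary.

\begin{prop}\label{general twist}
Let $L/K$ be a finite Galois extension and let $S$ be the set of finite places which ramify in $L$. Let $E/K$ be a quadratic extension in which all places of $S$ split, with character $\eta$. Then for some $a\ge0$ the character $2^a(1-\eta)$ is a $\Z$-linear combination of characters $\pi_F$ with $LF/F$ unramified.
\end{prop}

\begin{proof}
Let $J$ be the group of such combinations. By Mackey's formula it is stable under multiplication by permutation characters, and hence by $\phi:=1-\eta=2-\pi_E$.

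Let $Z$ be the set of elements of $G_K\setminus G_L$ which lie in an inertia group above $S$. It is the union of the conjugates of finitely many compact sets, hence compact. The extension $LF/F$ is unramified if and only if $G_F\cap Z=\emptyset$. The character $\phi$ vanishes on $G_E$, so it vanishes on the decomposition groups above $S$ and satisfies (ii) for all odd $p$. By Proposition \ref{local global}, the ideal $\{d\in\Z: d\phi\in J\}$ is contained in no $p\Z$ with $p$ odd. So it is generated by a power of $2$.
\end{proof}

In the second application we also change the base field. We will use that $\calU$ is stable under multiplication by permutation characters. This follows from Mackey's formula, because conjugates and restrictions of class group characters are class group characters.

\begin{prop}\label{induction}
Let $K$ be any number field and let $\chi$ be a linear character of $G_K$ of order $n$. Then $N\cdot\Ind_{K/\Q}(\chi)\in\calU+\calO$ for some divisor $N$ of a power of $n$.
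\end{prop}

\begin{proof}
Let $S$ be the set of rational primes below the finite places at which $\chi$ ramifies.

We first copy the local behaviour of $\chi$ above $S$ to a totally real field. Write $K=\Q[X]/(g)$ with $g$ monic. By weak approximation there is a monic $g_0\in\Q[X]$ of the same degree which is $\ell$-adically close to $g$ for $\ell\in S$, is Eisenstein at some other prime, and has only real roots. Then $F_0:=\Q[X]/(g_0)$ is a totally real field, and Krasner's lemma gives isomorphisms
\[
F_0\otimes\Q_\ell\cong K\otimes\Q_\ell,\qquad \ell\in S.
\]
By Lemma \ref{GW} there is a totally even linear character $\psi_0$ of $G_{F_0}$ whose components above $S$ correspond to those of $\chi$.

Next we remove the additional ramification of $\psi_0$. By Lemma \ref{GW} there is a totally even linear character $\psi_1$ of $G_{F_0}$ which has trivial components above $S$ and agrees with $\psi_0$ at all other places where $\psi_0$ ramifies. We take the orders of $\psi_0$ and $\psi_1$ to divide a power of $n$. Let $F/F_0$ be cut out by $\psi_1$, let $m$ be its degree and set $\psi:=\psi_0|_{G_F}$. Then $F$ is totally real, the places above $S$ split completely in $F/F_0$, and $\psi$ is unramified outside $S$.

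Let $\eta$ be the character of an imaginary quadratic field in which all primes of $S$ split, and set
\[
\phi:=m\,\Ind_{K/\Q}(\chi)-\eta\,\Ind_{F/\Q}(\psi).
\]
The second term is induced from the totally odd character $\eta\psi$, so it lies in $\calO$. For $\ell\in S$ both terms restrict to $m\sum_{v\mid\ell}\Ind_{K_v/\Q_\ell}(\chi_v)$ on $G_{\Q_\ell}$. Hence $\phi$ vanishes on the decomposition groups above $S$.

For each place of $K$ above $S$, choose an inertia group in $G_K$ and take the set of its elements on which $\chi\ne1$. Do the same for $F$ and $\psi$. Let $Z$ be the union of all $G_\Q$-conjugates of these finitely many compact sets. If $p\nmid n$, then $Z$ contains no $p$-element.

Let $H$ be an open subgroup of $G_\Q$ with $H\cap Z=\emptyset$. By Mackey's formula, $\pi_H\Ind_{K/\Q}(\chi)$ is a sum of inductions of the restrictions of $\chi$ to groups $G_K\cap xHx^{-1}$. These groups do not meet $Z$, so the restrictions are class group characters. The same applies to $\psi$. As $\eta$ is a virtual permutation character, we obtain $\pi_H\phi\in\calU$.

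By Proposition \ref{local global}, the ideal $\{d\in\Z:d\phi\in\calU\}$ is contained in no $p\Z$ with $p\nmid n$. Its positive generator $d$ therefore divides a power of $n$, and we take $N=dm$.
\end{proof}
\end{subsection}
\end{section}

\begin{section}{An obstruction to an exact reduction}\label{sec obstruction}

Let $\Q^{\mathrm{cm}}$ be the compositum of all CM fields and let $R^{\mathrm{cm}}\sseq R_\Q$ be the ring of virtual characters of $\Gal(\Q^{\mathrm{cm}}/\Q)$. It contains $\calO$.

\begin{prop}\label{obstruction}
Let $p\ge5$ be a prime and $K=\Q(\sqrt{-1})$. There are a linear character $\chi$ of $G_K$ of order $p$ and a homomorphism $\lambda\colon R_\Q\to\F_p$ of additive groups such that
\[
\lambda(\calU+R^{\mathrm{cm}})=0\quad\text{and}\quad\lambda(\Ind_{K/\Q}(\chi))=1 .
\]
In particular, $N\cdot\Ind_{K/\Q}(\chi)\in\calU+\calO$ implies $p\mid N$.
\end{prop}

\begin{proof}
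Choose distinct primes $q_1,q_2\equiv1\pmod{4p}$ and primes $\frq_k$ of $K$ above $q_k$. The ray class group of $K$ modulo $\frq_k$ is cyclic of order $(q_k-1)/4$. So there is a character $\chi_k$ of $G_K$ of order $p$ which ramifies exactly at $\frq_k$. We set $\chi:=\chi_1\chi_2$.

Let $x$ and $y$ be $p$-elements of inertia groups above $\frq_1$ and $\frq_2$ with $\chi_1(x)\ne1$ and $\chi_2(y)\ne1$. After conjugating $y$ in $G_K$, we may assume that the closed subgroup $D$ generated by $x$ and $y$ is pro-$p$. Let $\delta_1$ and $\delta_2$ be the characters of $G_\Q$ of order $p$ and conductors $q_1$ and $q_2$ with $\delta_1(x)=\chi_1(x)$ and $\delta_2(y)=\chi_2(y)$.

We now construct a second pro-$p$ group. Let $W:=G_{\Q^{\mathrm{cm}}}\sseq G_K$ and let $c$ be a complex conjugation. Since $c$ is central modulo $W$, we have $cyc^{-1}\in yW$. Let $P\supseteq D$ be a Sylow $p$-subgroup of $DW$. Then $Q:=\overline{\langle y\rangle}(P\cap W)$ is a Sylow $p$-subgroup of $\overline{\langle y\rangle}W=QW$. Hence some $W$-conjugate $y'$ of $cyc^{-1}$ lies in $Q\sseq P$. The closed subgroup $D'$ generated by $x$ and $y'$ is therefore pro-$p$. The element $y'$ lies in an inertia group above $\bar\frq_2$, and $y'\in yW$.

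For $\xi\in R_\Q$ and $B\in\{D,D'\}$ we define
\[
\lambda_B(\xi):=\sum_{a,b\in\F_p}ab\,\bigl\langle\xi|_B,\delta_1^a\delta_2^b|_B\bigr\rangle\in\F_p,
\qquad \lambda:=\lambda_D-\lambda_{D'} .
\]
The groups $D$ and $D'$ have the same image modulo $W$, and $\delta_1,\delta_2\in R^{\mathrm{cm}}$. So $\lambda$ vanishes on $R^{\mathrm{cm}}$.

We claim that $\lambda_B$ vanishes on $\calU$. Let $\xi$ be induced from a class group character. By Mackey's formula, $\xi|_B$ is a sum of characters $\Ind_{B_1}^B(\theta)$, where $B_1$ is open in $B$ and $\theta$ is the restriction of a class group character. Such a summand contributes the sum of $ab$ over the set
\[
\Sigma:=\{(a,b)\in\F_p^2:\ \delta_1^a\delta_2^b|_{B_1}=\theta\}.
\]
If $B_1=B$, then $\theta=1$, because $B$ is generated by inertia elements. So $\Sigma=\{(0,0)\}$. If $B_1\ne B$, then $B_1$ lies in the kernel of a character of order $p$ of the pro-$p$ group $B$. Since $B$ has two generators, this character is one of the $\delta_1^a\delta_2^b$. So $\Sigma$ is empty, an affine line or all of $\F_p^2$. On an affine line $ab$ is a polynomial of degree at most $2<p-1$ in the parameter, so its sum is zero. This proves the claim.

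Finally, $\Ind_{K/\Q}(\chi)$ restricts to $\chi+\chi^c$ on $G_K$, where $\chi^c$ ramifies only at $\bar\frq_1$ and $\bar\frq_2$. Evaluating on $x$, $y$ and $y'$, we see that it restricts to $\delta_1\delta_2+1$ on $D$ and to $\delta_1+\delta_2$ on $D'$. Hence $\lambda(\Ind_{K/\Q}(\chi))=1-0$.
\end{proof}
\end{section}

\begin{section}{Proof of the main results}\label{sec proofs}

\begin{proof}[{\bf Proof of Theorem \ref{intro formula}}]
By Remark \ref{choice of eta} we can apply Proposition \ref{dihedral} with a totally odd character $\eta$. From (\ref{dihedral eq}) and Lemma \ref{def t} we obtain
\begin{equation}\label{main eq}
\TO(L/K)-t(\eta)=t(F_1)+t(F_2)-t(M).
\end{equation}
Since $L$ is totally real, $\chi\eta$ is totally odd for all linear characters $\chi$ of $G$. Lemma \ref{odd vanishing} with $e=1$ shows that $j_*t(\eta)=0$ for all $p$ and $j$. Hence $t(\eta)=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{intro real}}]
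For (a) let $\chi$ be a linear character of $G$. We apply Proposition \ref{dihedral} to the cyclic extension cut out by $\chi$, choosing $\eta$ such that $\chi\eta$ is totally odd. Multiplying (\ref{dihedral eq}) by $\chi$ gives
\[
\chi=\chi\eta+\Ind_{F_1/K}(\chi|_{G_{F_1}})+\Ind_{F_2/K}(\chi|_{G_{F_2}})-\Ind_{M/K}(\chi|_{G_M}).
\]
The three restrictions are class group characters, so (a) follows from (S1) and (S2). This identity also proves Remark \ref{intro rem 1}(a).

Part (c) follows from Theorem \ref{intro formula} and (\ref{H implies}).

For (b) we first reduce to the case where the Sylow $2$-subgroup $G_2$ of $G$ is cyclic. For a subgroup $U$ of $G_2$ with $G_2/U$ cyclic, let $e_U$ be the sum of the idempotents of the linear characters of $G_2$ with kernel $U$. Since $p$ is odd, $\Z_p[G]$ is the product of the rings $e_U\Z_p[G]$, and $e_U\Z_p[G]$ is also a direct factor of $\Z_p[G/U]$. So it suffices to treat the extensions $L^U/K$.

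Assume then that $G_2$ is cyclic, so that Proposition \ref{dihedral} applies. Let $C\sseq G$ be generated by the complex conjugations $c_v$ at the real places $v$ of $K$. It has order at most $2$. Let $\varepsilon$ be a character of $C$ and $e_\varepsilon\in\Z_p[G]$ its idempotent. By Remark \ref{choice of eta} we can choose $\eta$ in Proposition \ref{dihedral} with $\eta(c_v)=-\varepsilon(c_v)$ for all $v$. Then (\ref{main eq}) holds for this $\eta$. By (\ref{H implies}), the map $j_*$ kills its right hand side. By Lemma \ref{odd vanishing}, the $e_\varepsilon$-component of $j_*t(\eta)$ is zero. Hence the $e_\varepsilon$-component of $j_*\TO(L/K)$ is zero. Since the $e_\varepsilon$ add up to $1$, this proves (b).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{intro twist}}]
We have $t(1-\eta)=2\,\TO(L/K)-t(E)$. It remains to apply the additive map $t$ of Lemma \ref{def t} to the relation of Proposition \ref{general twist}.
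\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{intro general}}]
By Brauer's induction theorem, every character of $G$ is a $\Z$-linear combination of inductions of linear characters of subgroups of $G$. There are finitely many of these, and their orders divide $|G|$. So (a) follows from Proposition \ref{induction}. Part (b) follows from (a), (S1) and (S2).

In (c) only one implication needs a proof. Assume that $\TO$ has finite order for all unramified cyclic extensions, and fix $L/K$. For each irreducible character $\chi$ of $G$ we use (a) to choose a relation
\begin{equation}\label{relation}
N\cdot\Ind_{K/\Q}(\chi)=\sum_i a_i\,\Ind_{F_i/\Q}(\theta_i),
\end{equation}
in which each $\theta_i$ is a class group character or a totally odd linear character of a totally real field. Finitely many class group characters occur in these relations. Let $k\ge1$ annihilate $\TO$ for all the cyclic extensions which they cut out. Let $\tilde L/\Q$ be a finite Galois extension containing $L$ and the fields cut out by all the $\theta_i$.

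Fix $p$ and $j$, and let $f$ represent $j_*\TO(\tilde L/\Q)$. On the set of Galois conjugates of $\theta_i$, the function $\theta\mapsto f(\Ind_{F_i/\Q}(\theta))^k$ is given by evaluation at a unit of a $\Z_p$-order. For a class group character this follows from the choice of $k$, and for a totally odd character from Theorem \ref{DKS thm}. So this function takes values in the units of $\overline{\Q}_p$ and commutes with $G_{\Q_p}$. By (\ref{relation}) and its Galois conjugates, the same is true for
\[
\chi\mapsto f(\Ind_{K/\Q}(\chi))^{kN},
\]
which represents $kN\cdot j_*\TO(L/K)$.

This means that $kN\cdot j_*\TO(L/K)$ lies in $\mathfrak M_p^\times/\Det(\Z_p[G]^\times)$, where $\mathfrak M_p$ is the maximal order of the centre of $\Q_p[G]$. This group is finite, of order $h_p$ say, and it is trivial if $p\nmid|G|$. The integer $kN\prod_p h_p$ does not depend on $p$ and $j$, and it annihilates every $j_*\TO(L/K)$. Hence it annihilates $\TO(L/K)$.
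\end{proof}
\end{section}

\end{document}
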